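\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\Cc}{C_{\mathrm{c}}^\infty}
\newcommand{\flap}{(-\triangle)^{\frac{s}{2}}}

\begin{document}

\title[The $L^p$ isomorphism for the fractional Laplacian]
{A short proof of the $L^p$ isomorphism theorem for the fractional
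Laplacian on $\mathbb{R}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Li, Ouyang and Wang (2026) showed that, for $0<s<2$ and $1<p<\infty$, the
operator $(-\triangle)^{\frac s2}$ is an isomorphism from a weighted Sobolev
space $\Lambda^{s,p}(\R^n)$, taken modulo $\mathcal P_{[s-n/p]}$, onto
$L^p(\R^n)$, and that test functions are dense in this space. We give a short,
self-contained proof. A single pointwise bound, by dilates of the maximal
function of the datum, takes the place of the fractional Hardy inequalities
and of the commutator and Rellich arguments in the original proof. The
critical logarithmic weights come from one change of variables. The argument
works without modification for every order $s>0$ and every dimension $n\ge1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The fractional Laplacian $\flap$ is the Fourier multiplier with symbol
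$|\xi|^s$. Since this symbol vanishes at the origin, the equation
\begin{equation}\label{main_eq}
  \flap u=f\qquad\text{in }\R^n
\end{equation}
with $f\in L^p(\R^n)$ need not have a solution in $L^p(\R^n)$. One has to
allow some growth at infinity, and with enough growth polynomials enter the
kernel. The problem is to find a space of functions in which
\eqref{main_eq} is always solvable and the kernel is known exactly.

For the Laplacian, such spaces are provided by the weighted theory of
Amrouche, Girault and Giroire \cite{AGG94}. Li, Ouyang and Wang \cite{LOW26}
recently found the corresponding spaces for $0<s<2$, proved the isomorphism
theorem, and applied it to the fractional Stokes system. Most of their proof
is devoted to a weighted Poincar\'e inequality. They start from the Hardy
inequalities of Stein--Weiss \cite{SW58}, Frank--Seiringer \cite{FS08} and
Nguyen--Squassina \cite{NS18}, and reach $s\ge1$ by two dyadic arguments. The
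passage to the full space then requires approximation by functions vanishing
near the origin and, at the critical exponents, an argument by contradiction
based on Rellich's theorem and a fractional Leibniz rule \cite{Li19}. The
purpose of this note is to replace all of these steps by a direct estimate.

We use the notation of \cite{LOW26}: $\rho(x)=(1+|x|^2)^{1/2}$,
$\lg(x)=\ln(2+|x|^2)$, and $\cP_k$ is the space of polynomials of degree at
most $k$, reduced to $\{0\}$ if $k<0$. We fix $n\ge1$, $s>0$ and
$1<p<\infty$, and put
\[
  \gamma:=s-\frac np,\qquad d:=[\gamma],
  \qquad\text{so that}\quad d\le\gamma<d+1\quad\text{and}\quad d<s.
\]
Functions are complex-valued; the real case follows by taking real parts.
Constants implied by $\lesssim$ do not depend on the functions being estimated
or on the variables.

\begin{definition}\label{def_flap}
Let $\cL_s$ be the space of functions $u$ with $\rho^{-n-s}u\in L^1(\R^n)$.
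For $u\in\cL_s$, the distribution $\flap u$ is the functional
$\phi\mapsto\int u\,\flap\phi$ on $\Cc(\R^n)$.
\end{definition}

The integral converges by Lemma~\ref{decay} below.

\begin{definition}\label{def_space}
For a multi-index $\alpha$ with $|\alpha|\le s$, let
\[
  w_\alpha:=
  \begin{cases}
    \rho^{|\alpha|-s}\lg^{-1}, & \text{if }\gamma\in\Z\text{ and }|\alpha|\le\gamma,\\
    \rho^{|\alpha|-s}, & \text{otherwise.}
  \end{cases}
\]
The space $\Lambda^{s,p}(\R^n)$ consists of the $u\in\cL_s$ for which
\[
  \norm{u}_{\Lambda^{s,p}}
  :=\sum_{|\alpha|\le s}\norm{w_\alpha D^\alpha u}_{L^p}
    +\norm{\flap u}_{L^p}<\infty .
\]
\end{definition}

The condition $u\in\cL_s$ follows from $w_0u\in L^p$, by \eqref{holder}
below. For $0<s<2$ this is therefore exactly the space of
\cite[Definition~1.2]{LOW26}.

\begin{theorem}\label{main}
Let $n\ge1$, $s>0$ and $1<p<\infty$. The operator
\[
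  \flap:\Lambda^{s,p}(\R^n)/\cP_{[s-n/p]}\longrightarrow L^p(\R^n)
\]
is an isomorphism. Moreover, $\Cc(\R^n)$ is dense in $\Lambda^{s,p}(\R^n)$.
\end{theorem}

\begin{remark}
The range $0<s<2$ is \cite[Theorem~1.1]{LOW26}, and $s=2$ is the isomorphism
$\triangle:W_0^{2,p}/\cP_{[2-n/p]}\to L^p$ of \cite{AGG94}. Allowing larger
$s$ adds no step to the proof. Neither does the case $n=1$, which is excluded
in several of the inequalities of \cite[Section~2]{LOW26}.
\end{remark}

The idea is as follows. We write the solution as a superposition of pieces
$u_t$ living at length scale $t$, and subtract from each piece with $t\ge1$
its Taylor polynomial of degree $d$ at the origin. To estimate the result at a
point $x$, we put $t=\lambda\rho(x)$ and control the derivatives of $u_t$ near
the origin by the maximal function $Mf$ \emph{at the point $\lambda x$}. This
gives one pointwise bound, Lemma~\ref{pointwise}, for all exponents and all
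derivatives of order less than $s$. Minkowski's inequality then gives the
weighted estimate. Apart from elementary distribution theory and functional
analysis, we use only two results, both in \cite[Chapters~I--III]{St70}: the
Hardy--Littlewood maximal operator $M$ and the Riesz transforms are bounded on
$L^p(\R^n)$ for $1<p<\infty$. The second is needed only for integer $s$.

Several ingredients have a history. The decomposition is Calder\'on's
\cite{Ca64}. Subtracting Taylor polynomials from the low frequencies is the
usual way to realize homogeneous function spaces \cite{Pe76,Bo88}; see
\cite{MPS20} for the spaces attached to $\flap$, where the estimates are in
Lebesgue, BMO and Lipschitz norms. Weighted $L^p$ bounds for Riesz potentials
with Taylor-corrected kernels go back to Kurokawa \cite{Ku86,Ku88}. These are
the closest precedents we know for Proposition~\ref{poincare}, and we do not
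claim inequalities of that type as new. Splitting a potential at a radius
depending on the point and invoking $M$ is Hedberg's device \cite{He72};
maximal functions are applied to Hardy's inequality in \cite{YZ06}. The outline
of Section~\ref{sec:iso} comes from \cite{LOW26}: solve the equation in the
closure of the test functions, show by weak compactness that this closure
contains $\cP_d$, and conclude by a Liouville theorem \cite{CDL15,Fa16}. For
the last step we reproduce the Fourier argument of \cite{CDL15}. Our
contribution is the short route to the estimate in Section~\ref{sec:poincare}.
The estimate holds on a class whose image is already dense in $L^p$, so no
localization is needed afterwards.

Section~\ref{sec:poincare} contains the pointwise bound and the Poincar\'e
inequality. Section~\ref{sec:iso} deduces Theorem~\ref{main} and its dual form.

\section{Poincar\'e inequalities}\label{sec:poincare}

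From now on we write $A:=\flap$ and $\Lambda:=\Lambda^{s,p}(\R^n)$. Let
\[
  \sZ:=\big\{u\in\sS(\R^n):\ \hat u\in\Cc(\R^n\setminus\{0\})\big\}.
\]
The multiplier $A$ maps $\sZ$ bijectively onto itself. Fix a nonzero radial
$\psi\in\sZ$ with $\hat\psi\ge0$, and put $\psi_t:=t^{-n}\psi(\cdot/t)$. By
scaling, for every $b\in\R$ there is $c_b>0$ with
\begin{equation}\label{calderon}
  \int_0^\infty t^{b}\,\hat\psi(t\xi)\,\frac{dt}{t}=c_b|\xi|^{-b},
  \qquad\xi\ne0.
\end{equation}
We normalize $\psi$ so that $c_s=1$.

\subsection{A pointwise estimate}

Let $u\in\sZ$ and $f:=Au$. By \eqref{calderon},
\[
  u=\int_0^\infty u_t\,\frac{dt}{t},\qquad\text{where }u_t:=t^s\,\psi_t*f .
\]
Here $u_t=0$ for $t$ outside a compact subinterval of $(0,\infty)$, so no
question of convergence arises. Let $Tv$ denote the Taylor polynomial of $v$ of
degree $d$ at the origin, with $Tv=0$ if $d<0$. We define a linear map
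$Q:\sZ\to\cP_d$ by
\[
  Qu:=\int_1^\infty Tu_t\,\frac{dt}{t}.
\]

For every multi-index $\beta$ we have the standard bound
\begin{equation}\label{maximal}
  |D^\beta u_t(z)|\le C_\beta\,t^{s-|\beta|}Mf(y)
  \qquad\text{whenever }|z-y|\le2t.
\end{equation}
Indeed, $|D^\beta\psi_t(z-\zeta)|\le
C_\beta\,t^{-n-|\beta|}(1+|y-\zeta|/t)^{-n-1}$ for such $y,z$, and it suffices
to integrate this against $|f(\zeta)|$ over $B(y,t)$ and the dyadic annuli
around it.

For a Borel function $g\ge0$, set
\[
  H_0g(x):=\int_{1/\rho(x)}^1\lambda^{s-d}g(\lambda x)\,\frac{d\lambda}{\lambda},
  \qquad
  H_\infty g(x):=\int_1^\infty\lambda^{s-d-1}g(\lambda x)\,\frac{d\lambda}{\lambda}.
\]

\begin{lemma}\label{pointwise}
Let $u\in\sZ$, $g:=M(Au)$ and $|\alpha|<s$. Then, everywhere on $\R^n$,
\[
  \rho^{|\alpha|-s}\,|D^\alpha(u-Qu)|
  \lesssim g+\mathbf 1_{\{|\alpha|\le d\}}\,H_0g+H_\infty g .
\]
\end{lemma}

\begin{proof}
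Fix $x$, and put $a:=|\alpha|$ and $r:=\rho(x)\ge\max(1,|x|)$. Then
\begin{align*}
  D^\alpha(u-Qu)(x)
  ={}&\int_0^rD^\alpha u_t(x)\,\frac{dt}{t}
     -\int_1^rD^\alpha Tu_t(x)\,\frac{dt}{t}\\
   &+\int_r^\infty D^\alpha(u_t-Tu_t)(x)\,\frac{dt}{t}.
\end{align*}
By \eqref{maximal} with $z=y=x$, and since $a<s$, the first integral is
$O(r^{s-a}g(x))$. In the other two we substitute $t=\lambda r$, noting that
$|\lambda x|\le t$.

The second integral vanishes if $a>d$. If $a\le d$, then \eqref{maximal} with
$z=0$ and $y=\lambda x$ gives, for $1/r\le\lambda\le1$,
\[
  |D^\alpha Tu_t(x)|
  \lesssim\sum_{j=a}^d r^{j-a}\,t^{s-j}g(\lambda x)
  \lesssim r^{s-a}\lambda^{s-d}g(\lambda x).
\]
So the second integral is $O(r^{s-a}H_0g(x))$.

In the third integral $\lambda\ge1$, so $|z-\lambda x|\le2t$ for all
$|z|\le r$. Let $l:=\max(a,d+1)$. Using Taylor's formula if $a\le d$, and
$D^\alpha Tu_t=0$ if $a>d$, we get from \eqref{maximal}
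\begin{align*}
  |D^\alpha(u_t-Tu_t)(x)|
  &\lesssim r^{l-a}\max_{|\beta|=l}\,\sup_{|z|\le r}|D^\beta u_t(z)|\\
  &\lesssim r^{l-a}\,t^{s-l}g(\lambda x)
  \le r^{s-a}\lambda^{s-d-1}g(\lambda x).
\end{align*}
So the third integral is $O(r^{s-a}H_\infty g(x))$.
\end{proof}

\subsection{The weighted estimate}

\begin{lemma}\label{hardy}
For $g\ge0$ we have $\norm{H_\infty g}_{L^p}\lesssim\norm{g}_{L^p}$ and
\[
  \norm{H_0g}_{L^p}\lesssim\norm{g}_{L^p}\ \text{ if }\gamma\notin\Z,
  \qquad
  \norm{\lg^{-1}H_0g}_{L^p}\lesssim\norm{g}_{L^p}\ \text{ if }\gamma\in\Z .
\]
\end{lemma}

\begin{proof}
Since $\norm{g(\lambda\,\cdot)}_{L^p}=\lambda^{-n/p}\norm{g}_{L^p}$,
Minkowski's inequality bounds the norms of $H_\infty$ and $H_0$ by
\[
  \int_1^\infty\lambda^{\gamma-d-1}\,\frac{d\lambda}{\lambda}
  \qquad\text{and}\qquad
  \int_0^1\lambda^{\gamma-d}\,\frac{d\lambda}{\lambda},
\]
respectively. The first is always finite, and the second is finite if
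$\gamma\notin\Z$.

If $\gamma\in\Z$, then $s-d=n/p$, and the substitution
$\lambda=\rho(x)^{\theta-1}$ gives
\[
  H_0g=\ln\rho\,\int_0^1\rho^{(\theta-1)n/p}\,(g\circ\Phi_\theta)\,d\theta,
  \qquad\Phi_\theta(x):=\rho(x)^{\theta-1}x .
\]
For $0<\theta<1$, the map $\Phi_\theta$ stretches tangential directions by
$\rho^{\theta-1}$ and the radial direction by
$\rho^{\theta-1}\big(1-(1-\theta)|x|^2/\rho^2\big)\ge\theta\rho^{\theta-1}$.
It is therefore injective, with Jacobian at least
$\theta\rho^{(\theta-1)n}$. Hence the integrand has $L^p$ norm at most
$\theta^{-1/p}\norm{g}_{L^p}$. As $\ln\rho\le\lg$ and
$\int_0^1\theta^{-1/p}\,d\theta<\infty$, Minkowski's inequality applies again.
\end{proof}

\begin{proposition}\label{poincare}
For all $u\in\sZ$ and $|\alpha|\le s$,
\[
  \norm{w_\alpha D^\alpha(u-Qu)}_{L^p}\lesssim\norm{Au}_{L^p}.
\]
\end{proposition}

\begin{proof}
For $|\alpha|<s$, combine Lemmas~\ref{pointwise} and~\ref{hardy} with the
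maximal theorem. Note that $w_\alpha\lesssim\rho^{|\alpha|-s}$ in all cases,
and that for $\gamma\in\Z$ the term $H_0g$ occurs exactly when $w_\alpha$
contains the factor $\lg^{-1}$. If $|\alpha|=s$, then $w_\alpha=1$ and
$D^\alpha Qu=0$, while $D^\alpha u$ is obtained from $Au$ by the multiplier
$(i\xi/|\xi|)^\alpha$, a product of Riesz transforms.
\end{proof}

\section{Isomorphism theorems}\label{sec:iso}

Let $Y$ be the closure of $\Cc(\R^n)$ in $\Lambda$. We check that $Y$ contains
$\sZ$ and $\cP_d$, and that $\cP_d$ is the kernel of $A$.
Proposition~\ref{poincare} then provides a right inverse of $A$ with values
in $Y$.

\subsection{The space $Y$}

The following decay estimate is well known. We include a proof covering all
$s>0$.

\begin{lemma}\label{decay}
There is a continuous seminorm $N$ on $\sS(\R^n)$ such that
$|A\phi|\le N(\phi)\,\rho^{-n-s}$ for all $\phi\in\sS(\R^n)$.
\end{lemma}

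\begin{proof}
By \eqref{calderon}, $c_{-s}A\phi=\int_0^\infty t^{-s}\,\psi_t*\phi\;dt/t$. Fix
an integer $L>n+s$. The function $\hat\psi(\xi)\hat\phi(\xi/t)$ is supported in
a fixed annulus, and its derivatives of order at most $L$ are bounded by
$\min(1,t^L)$ times a Schwartz seminorm $N_0(\phi)$. Its inverse Fourier
transform is $t^n(\psi_t*\phi)(t\,\cdot)$, so
\[
  t^{-s}|\psi_t*\phi(x)|\lesssim
  N_0(\phi)\,t^{-n-s}\min(1,t^L)\,(1+|x|/t)^{-L}.
\]
Integrate against $dt/t$. Dropping the last factor gives
$|A\phi(x)|\lesssim N_0(\phi)$. Dropping the minimum instead gives, by scaling,
$|A\phi(x)|\lesssim N_0(\phi)|x|^{-n-s}$.
\end{proof}

By H\"older's inequality,
\begin{equation}\label{holder}
  \int_{\R^n}|u|\,\rho^{-n-s}
  \le\norm{\rho^{-s}\lg^{-1}u}_{L^p}\norm{\rho^{-n}\lg}_{L^{p'}}
  \lesssim\norm{w_0u}_{L^p}.
\end{equation}
Thus, if $w_0u_j\to w_0u$ in $L^p$, then $D^\alpha u_j\to D^\alpha u$ and
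$Au_j\to Au$ as distributions. It follows that
$u\mapsto((w_\alpha D^\alpha u)_\alpha,Au)$ identifies $\Lambda$ with a closed
subspace of a finite power of $L^p$. Hence $\Lambda$ and $Y$ are reflexive
Banach spaces.

On $\sS(\R^n)$, Definition~\ref{def_flap} agrees with the multiplier by
Parseval's formula, and Lemma~\ref{decay} shows that $\sS(\R^n)$ embeds
continuously in $\Lambda$. Since $\Cc(\R^n)$ is dense in $\sS(\R^n)$, we obtain
\begin{equation}\label{Z_in_Y}
  \sZ\subset\sS(\R^n)\subset Y .
\end{equation}

\begin{lemma}\label{polynomials}
Every $q\in\cP_d$ belongs to $Y$ and satisfies $Aq=0$.
\end{lemma}

\begin{proof}
We may assume that $q$ is a monomial of degree $j\le\gamma$. Then
$w_\alpha D^\alpha q\in L^p$: this function vanishes for $|\alpha|>j$, and
otherwise it is $O(\rho^{j-s})$ if $j<\gamma$ and $O(\rho^{-n/p}\lg^{-1})$ if
$j=\gamma$. Take $\chi\in\Cc(B_2)$ with $\chi=1$ on $B_1$, and for $R\ge1$ let
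$q_R:=\chi(\cdot/R)\,q=R^jq_1(\cdot/R)$. On $B_R$ we have $q_R=q$, and scaling
gives
\begin{gather*}
  \norm{w_\alpha D^\alpha q_R}_{L^p(B_{2R}\setminus B_R)}+\norm{Aq_R}_{L^p}
  \lesssim R^{j-\gamma}\le1,\\
  \norm{Aq_R}_{L^\infty}\lesssim R^{j-s}\to0\quad\text{as }R\to\infty .
\end{gather*}
So $(q_R)$ is bounded in $Y$, and along a sequence $R\to\infty$ it converges
weakly to some $v\in Y$. Testing $q_R$ and $Aq_R$ against $\Cc(\R^n)$, we find
$v=q$ and $Av=0$.
\end{proof}

\subsection{The isomorphism and the density of $\Cc$}

\begin{lemma}\label{kernel}
The space $\sZ$ is dense in $L^p(\R^n)$, and the kernel of $A$ in $\Lambda$ is
$\cP_d$.
\end{lemma}

\begin{proof}
A tempered distribution that annihilates $\sZ$ has Fourier transform supported
in $\{0\}$, so it is a polynomial. Since $L^{p'}$ contains no nonzero
polynomial, the Hahn--Banach theorem gives the first assertion.

Let $u\in\Lambda$ and $Au=0$. By Lemma~\ref{decay}, the identity
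$\int u\,A\phi=0$ extends from $\phi\in\Cc(\R^n)$ to $\phi\in\sS(\R^n)$. As
$A\sZ=\sZ$, the tempered distribution $u$ annihilates $\sZ$ and is a
polynomial. If $u\ne0$ has degree $j$, then $|u(x)|\ge c|x|^j$ for large $x$ in
an open cone. The condition $\rho^{-s}\lg^{-1}u\in L^p$ then gives
$\int_2^\infty r^{(j-\gamma)p}(\ln r)^{-p}\,dr/r<\infty$, whence $j\le\gamma$
and $u\in\cP_d$. The reverse inclusion is Lemma~\ref{polynomials}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $f\in\sZ$, let $u\in\sZ$ be the solution of $Au=f$ and put $Sf:=u-Qu$. By
\eqref{Z_in_Y}, Lemma~\ref{polynomials} and Proposition~\ref{poincare},
\[
  Sf\in Y,\qquad ASf=f,\qquad\norm{Sf}_{\Lambda}\lesssim\norm{f}_{L^p}.
\]
Since $\sZ$ is dense in $L^p$ and $A:\Lambda\to L^p$ is bounded, $S$ extends to
a bounded linear map $S:L^p\to Y$ with $AS=\mathrm{Id}$.

For any $u\in\Lambda$, the difference $u-SAu$ lies in the kernel of $A$, which
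is $\cP_d\subset Y$. Hence $u\in Y$, that is, $\Cc(\R^n)$ is dense in
$\Lambda$. Moreover, $f\mapsto Sf+\cP_d$ is a bounded two-sided inverse of
$A:\Lambda/\cP_d\to L^p$.
\end{proof}

As in \cite{LOW26}, the dual statement follows at once. Let
$\Lambda^{-s,p}(\R^n)$ be the dual of $\Lambda^{s,p'}(\R^n)$, and let
$\Lambda^{-s,p}(\R^n)\perp\cP_k$ be its subspace of functionals vanishing on
$\cP_k$.

\begin{corollary}\label{dual}
For $n\ge1$, $s>0$ and $1<p<\infty$, the operator
\[
  \flap:L^p(\R^n)\longrightarrow\Lambda^{-s,p}(\R^n)\perp\cP_{[s-n/p']}
\]
is an isomorphism.
\end{corollary}

\begin{proof}
Take the adjoint of the isomorphism of Theorem~\ref{main} at the exponent $p'$.
It sends $h\in L^p\subset\cL_s$ to the functional $v\mapsto\int h\,Av$. By the
density of $\Cc(\R^n)$, this is the unique continuous extension of the
distribution $Ah$ to $\Lambda^{s,p'}(\R^n)$.
\end{proof}

\end{document}
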